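\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}

\begin{document}

\title{Two-Sided Uncertainty Relation for Pseudo-Hermitian\\ Quantum Systems with Convex Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pseudo-Hermitian Hamiltonians and invariants whose Hermitian counterpart describes a particle in an arbitrary one-dimensional convex well. For the $n$-th eigenstate, $n=1,2,\dots$, we prove that
$\frac{\pi}{\sqrt{15}}\,n-C\le \Delta X\,\Delta P/\hbar<n$,
where $C$ is an absolute constant. For even wells, $\sqrt{15}$ can be replaced by $\sqrt{12}$. All three coefficients of $n$ are optimal. The bounds hold at every level, uniformly in the potential, and involve no semiclassical approximation. They show that the triangular well, whose uncertainty product was recently computed in this framework, has the slowest growth possible for a convex well. We apply them to a family of time-dependent complex potentials.
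\end{abstract}

\section{Introduction}\label{sec1}

A Hamiltonian need not be Hermitian to have a real spectrum, as the $\mathcal{PT}$-symmetric examples of Bender and Boettcher showed \cite{BB}. Such a Hamiltonian acquires a probabilistic interpretation when there is a positive metric $\eta=\rho^\dagger\rho$ with
\begin{equation}
H^\dagger=\eta H\eta^{-1},
\end{equation}
for then $\rho H\rho^{-1}$ is Hermitian \cite{SGH,Most}. In time-dependent problems the same condition can be imposed on a Lewis--Riesenfeld invariant \cite{LR,KBM}. This method has produced exact solutions for several complex linear potentials \cite{KM,KB}.

Uncertainty relations in this setting have received much attention. They include product and sum inequalities \cite{SMM,Bag,Song,APRR} and their behavior under a change of metric \cite{RR}. Khantoul, Hamil and Benchikha \cite{KHB} showed that Robertson's inequality keeps its form in the $\eta$ inner product. For a complex time-dependent triangular well they obtained, with $\hbar=1$,
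\begin{equation}
\Delta X\,\Delta P=\sqrt{\tfrac{4}{135}|a_n|^3}>\tfrac12, \label{KHB}
\end{equation}
where $a_n$ is the $n$-th zero of the Airy function. The bound $1/2$ does not depend on the level, and the exact value relies on the solvability of one model. Neither tells us how large or small the product can be in a general well.

The closest work on this question that we know is by Bering \cite{Ber}, in the Hermitian case. For even single-well potentials he replaced the expectation values by their WKB approximations and found $\Delta x\,\Delta p\lesssim n$ for $n\gg1$. For a fixed potential bounded below, he also sketched a proof of $\Delta x\,\Delta p\gtrsim\pi n/\sqrt{12}$ in the limit $n\to\infty$. The error of the approximation is not estimated there. He further observed that some restriction on the shape is necessary: double wells violate every upper bound, and two-stage wells violate every semiclassical lower bound that is uniform in the potential.

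We show that convexity is a sufficient restriction for both bounds to hold for the exact eigenstates. The upper bound $\Delta X\,\Delta P<n$ holds from the ground state on, with no symmetry assumption and no remainder. The lower bound holds with a remainder independent of the level and of the potential. Its optimal slope is Bering's $\pi/\sqrt{12}$ for even wells, and the smaller number $\pi/\sqrt{15}$ in general. To our knowledge these statements are new in Hermitian quantum mechanics as well.

As an application, we consider a particle with time-dependent mass in an imaginary linear field and a moving convex polynomial well. The bounds hold at all times, although the uncertainties are generally not available in closed form.

\section{Two-Sided Uncertainty Relation in Pseudo-Hermitian Inner Product}\label{sec2}

We set $\hbar=1$. A \emph{convex well} is a convex function $V:\mathbb R\to(-\infty,+\infty]$ that is finite on some open interval and tends to $+\infty$ as $|x|\to\infty$. The operator $p^2+V$ is defined by its quadratic form, so hard walls are allowed. Its eigenvalues $E_1<E_2<\cdots$ are simple, and the real normalized eigenfunction $\varphi_n$ has $n-1$ nodes.

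Consider a Hamiltonian, or an invariant at a given time, of the form
\begin{equation}
I_{ph}=\rho^{-1}\left[(p-p_0)^2+V(x-x_0)\right]\rho,\qquad x_0,p_0\in\mathbb R, \label{Iph}
\end{equation}
where $\rho$ is injective with dense range. The state space is the completion for the inner product $\langle\Psi|\Psi'\rangle_\eta=\langle\rho\Psi|\rho\Psi'\rangle$, and $\rho$ extends to a unitary map from it onto $L^2$. The observables are $X=\rho^{-1}x\rho$ and $P=\rho^{-1}p\rho$. Up to a phase, the normalized eigenstates satisfy $\rho\Psi_n=e^{ip_0x}\varphi_n(x-x_0)$. Hence, as in \cite{KHB},
\begin{equation}
\Delta X=\|(X-\langle X\rangle_\eta)\Psi_n\|_\eta=\Delta x,\qquad
\Delta P=\|(P-\langle P\rangle_\eta)\Psi_n\|_\eta=\Delta p, \label{red}
\end{equation}
where $\Delta x$ and $\Delta p$ refer to $\varphi_n$.

\medskip
\noindent\textbf{Theorem.} \emph{There is an absolute constant $C$ such that, for every convex well and every $n\ge1$, the $n$-th eigenstate of \eqref{Iph} satisfies}
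\begin{equation}
\frac{\pi}{\sqrt{15}}\,n-C\ \le\ \Delta X\,\Delta P\ \le\ n-\frac1{100}. \label{main}
\end{equation}
\emph{If $V$ is even, then also}
\begin{equation}
\Delta X\,\Delta P\ \ge\ \frac{\pi}{\sqrt{12}}\,n-C. \label{even}
\end{equation}

None of the three coefficients of $n$ can be improved. The triangular well, the harmonic oscillator and the infinite square well give, respectively,
\begin{equation}
\sqrt{\tfrac4{135}|a_n|^3}=\frac{\pi}{\sqrt{15}}\Big(n-\frac14\Big)+O(n^{-1}),\qquad
n-\frac12,\qquad \sqrt{\frac{\pi^2n^2}{12}-\frac12}.
\end{equation}
By \eqref{red}, it suffices to prove the theorem for $\Delta x\,\Delta p$.

\section{A particle confined within a convex potential well}\label{sec3}

We use the cumulative probability as a coordinate. It plays the role of time along a classical orbit. We then show that the intervals between nodes carry nearly equal kinetic energies. The upper bound follows from Wirtinger's inequality, and the lower bounds follow from a converse inequality for concave functions.

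\subsection*{Reduction to smooth potentials}

We may assume that $V$ is finite, smooth and globally Lipschitz. Indeed, except at two points at most, $V=\sup_k l_k$ for a sequence of affine functions, and we can take $l_1,l_2$ with slopes of opposite signs. The smooth Lipschitz convex wells
\[
V_N=\frac1N\log\sum_{k\le N+1}2^{-k}e^{Nl_k}
\]
increase to this supremum. If $V$ is even, we take their even parts. Monotone convergence of forms \cite{Simon} and compactness of the resolvent for $V_1$ give convergence of the $n$-th eigenvalue, and of its eigenfunction in $L^2$. The kinetic and potential energies are lower semicontinuous along the sequence and their sum converges, so $\Delta p$ converges. The bound $V_N\ge V_1$ gives uniform exponential decay, so $\Delta x$ converges too. Thus \eqref{main} and \eqref{even} pass to the limit.

\subsection*{The probability coordinate}

Write $\varphi=\varphi_n$, $K=(\Delta p)^2=\int\varphi'^2dx$, $\sigma=\Delta x$, and
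\begin{equation}
Q=E_n-V,\qquad r=\varphi^2,\qquad u=\int_{-\infty}^x r\,dx,\qquad T=\varphi'^2+Q\varphi^2 .
\end{equation}
The equation $\varphi''=-Q\varphi$ gives
\begin{equation}
T_u=Q'(x),\qquad r_{uu}=-\frac{2T}{r^2}\quad\text{away from the nodes}. \label{kep}
\end{equation}
Since $Q$ is concave, \emph{$T$ is a concave function of $u\in[0,1]$}. It vanishes at the endpoints and is positive between them.

The nodes $x_1<\dots<x_{n-1}$ divide the line into cells $\Gamma_1,\dots,\Gamma_n$. Their probabilities and kinetic energies are
\begin{equation}
\ell_j=\int_{\Gamma_j}du,\qquad
K_j=\int_{\Gamma_j}\varphi'^2dx=\int_{\Gamma_j}Q\,du=\frac12\int_{\Gamma_j}T\,dx. \label{Kj}
\end{equation}
On each cell $r$ is concave in $u$, so $x_u=1/r$ is convex in $u$.

Let $G(u,a)=\min(u,a)-ua$ be the Dirichlet Green function on $[0,1]$. We use the same letter for its integral operator. A concave function $v$ vanishing at $0$ and $1$ is a superposition of tents of height one:
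\begin{equation}
v=\int t_a\,\mu(da),\qquad t_a=\frac{G(\cdot,a)}{a(1-a)},\qquad \mu(da)=-a(1-a)\,v_{uu}(da)\ge0. \label{tent}
\end{equation}

We also need an elementary inequality. Let $f$ be convex and integrable on an interval, and let $\Pi f$ be the affine function with the same zeroth and first moments. For bounded concave $g$,
\begin{equation}
\int gf\,du\le\int g\,\Pi f\,du. \label{proj}
\end{equation}
Indeed, $f-\Pi f$ is zero or has the sign pattern $+,-,+$. Subtracting from $g$ its affine interpolant at the two sign changes produces the opposite pattern.

\subsection*{Comparison with solvable wells}

Let $(r,T)$ and $(\tilde r,\tilde T)$ be positive solutions of the second equation in \eqref{kep} on the same $u$-interval, with $r$ and $\tilde r$ vanishing at both ends. For $c>0$, each component of $\{r>c\tilde r\}$ contains a point where $T>c^3\tilde T$, namely a maximum point of $r-c\tilde r$. Likewise, each component of $\{r<c\tilde r\}$ contains a point where $T<c^3\tilde T$. This has two consequences.
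\begin{itemize}
\item[(a)] If $T\ge\tilde T$, then $r\ge\tilde r$.
\item[(b)] Let $N\ge1$. If $(T/\tilde T)(u)\le N\,(T/\tilde T)(u')$ for all $u<u'$, then $(r/\tilde r)(u)\le N^{1/3}(r/\tilde r)(u')$ for all $u<u'$. The same holds with the order reversed.
\end{itemize}
To see (b), suppose $(r/\tilde r)(u)>c_1>c_2>(r/\tilde r)(u')$. The component of $\{r>c_1\tilde r\}$ containing $u$ lies to the left of the component of $\{r<c_2\tilde r\}$ containing $u'$. Hence $c_1^3<Nc_2^3$.

Now take any cell and a node bounding it. Measure the distance $y$ and the probability $u\in(0,\ell)$ from this node. Let $b$ and $\operatorname{Var}y$ be the mean and variance of $y$ conditioned on the cell. We claim that
\begin{equation}
b\le\frac{2|a_1|}{3}\Big(\frac{\ell}{T(0)}\Big)^{1/3},\qquad \operatorname{Var}y\le\frac{b^2}{5}. \label{airy}
\end{equation}
Compare with the ground state, of total mass $\ell$, of the triangular well with slope $c=T(0)/\ell$. It has $\tilde T=c(\ell-u)$. Its coordinate $\tilde y$ has mean $\tilde b=\frac23|a_1|c^{-1/3}$ and variance $\tilde b^2/5$; see, e.g., \cite{KHB}. By concavity, $T/\tilde T$ is nondecreasing, starting from $1$. Thus (a) gives $y\le\tilde y$ at equal $u$, which is the first claim. By (b), $y$ is a concave function of $\tilde y$. Therefore $y-(b/\tilde b)\tilde y$ has mean zero and sign pattern $+,-$. Multiplying by the increasing function $y+(b/\tilde b)\tilde y$ and averaging proves the second claim.

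\subsection*{The ground state}

Let $n=1$ and $\bar T=\int_0^1T\,du$. Let $\tilde r$ be the ground-state density of a box of unit length. Then $\int\tilde r_u^2du=4\pi^2$ and $\Pi(1/\tilde r)=1$, while $\int r_u^2du=4K$. By Cauchy--Schwarz, \eqref{proj} and \eqref{kep},
\[
4K^2=\Big(\int\frac Tr\,du\Big)^2\le\int\frac T{\tilde r}\,du\int\frac{T\tilde r}{r^2}\,du
\le\frac{\bar T}{2}\int r_u\tilde r_u\,du\le2\pi\bar T\sqrt K .
\]
The boundary terms vanish because $r_u=O(u^{-1/2})$ and $\tilde r=O(u^{2/3})$ near $0$, and similarly near $1$. Thus $K\le(\pi\bar T/2)^{2/3}$.

Next, \eqref{tent} gives $T\ge2\bar T\min(u,1-u)$. The logistic density $cu(1-u)$ has variance $\pi^2/(3c^2)$, and its function $T$ is $c^3u^2(1-u)^2\le\frac4{27}c^3\min(u,1-u)$. For $c^3=27\bar T/2$, (a) gives $r\ge cu(1-u)$. So $x$ is a $1$-Lipschitz function of the logistic variable, and $\sigma^2\le\pi^2/(3c^2)$. Consequently
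\begin{equation}
K\sigma^2\le\pi^{8/3}/27<0.79,
\end{equation}
which proves the upper bound for $n=1$. From now on $n\ge2$.

\subsection*{An almost conserved quantity}

By \eqref{Kj}, $Q$ is positive somewhere in each end cell, hence on all of $[x_1,x_{n-1}]$. On this interval introduce the Pr\"ufer angle $\theta$ and three further functions by
\begin{gather}
k=\sqrt Q,\qquad k\varphi=\sqrt T\sin\theta,\qquad\varphi'=\sqrt T\cos\theta,\notag\\
\varepsilon=\frac{Q'}{4Q^{3/2}},\qquad w=1+\varepsilon\sin2\theta,\qquad J=\frac{\pi wT}{2k}.
\end{gather}
The function $\varepsilon=-\frac12(Q^{-1/2})'$ is nonincreasing.

On $(-\infty,x_j)$, $\varphi$ is the $j$-th Dirichlet eigenfunction. If $Q'(x_j)>0$, comparison of $Q$ with its tangent and the min--max principle give $Q(x_j)\ge|a_j|Q'(x_j)^{2/3}$. Also $\frac23|a_j|^{3/2}\ge\pi(j-\frac14)$. This holds because the difference tends to zero \cite{DLMF}, while the left sides are consecutive zeros of a solution of $W''+(1+\frac5{36\zeta^2})W=0$ and so are less than $\pi$ apart. Arguing in the same way on $(x_j,\infty)$, we obtain
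\begin{equation}
-e_{n-j}\le\varepsilon(x_j)\le e_j,\qquad e_j=\frac1{6\pi(j-\frac14)},\qquad e_1<0.0708,\qquad\sum_{j\ge1}e_j^2<0.0072. \label{eps}
\end{equation}
For an inner cell, $2\le j\le n-1$, it follows that
\[
\delta_j:=\max_{\overline{\Gamma}_j}|\varepsilon|\le\max(e_{j-1},e_{n-j}).
\]

In particular $w>0$, and differentiation gives the exact relations
\begin{equation}
d\theta=kw\,dx,\qquad d\log J=\frac{\sin2\theta}{w}\,d\varepsilon,\qquad
K_j=\frac1\pi\int_{\Gamma_j}\frac J{w^2}\,d\theta. \label{pru}
\end{equation}
The angle increases by $\pi$ across an inner cell.

A dilation changes neither $\varepsilon$ nor $\Delta x\,\Delta p$. We use it to make $J=1$ on the set where $|\varepsilon|$ is smallest; $J$ is constant there by \eqref{pru}. Moving away from this set, $|\varepsilon|$ increases, and $d\log J$ lies between $d\log(1-|\varepsilon|)$ and $d\log(1+|\varepsilon|)$. Hence
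\begin{equation}
1-|\varepsilon|\le J\le1+|\varepsilon|. \label{J}
\end{equation}
For $|z|\le e_1$ we have $1-2z\le(1+z)^{-2}\le1-2z+3.4z^2$. So the average of $w^{-2}$ over a cell lies between $1-4\delta_j/\pi$ and $1+4\delta_j/\pi+1.7\delta_j^2$, and
\begin{equation}
0.838<1-2.28\,\delta_j\le K_j\le1+2.5\,\delta_j,\qquad K_j+K_j^{-1}\le2+6.25\,\delta_j^2. \label{Kb}
\end{equation}

\subsection*{The inner cells}

Let $d_j$ be the length of an inner cell, and let $s_j$ be its conditional mean position minus its midpoint. We claim that
\begin{equation}
1\le\frac{K_jd_j^2}{\pi^2\ell_j}\le1+5.7\,\delta_j^2,\qquad|s_j|\le0.57\,\delta_jd_j. \label{inner}
\end{equation}
Both statements are scale invariant. For their proof, take the cell to be $(0,\pi)$ with unit mass and drop the index $j$.

Let $q_-\le q_+$ be the endpoint values of $Q$. The operator $-\partial_x^2-Q$ is nonnegative on the cell, and $Q$ lies above its chord. Testing with $\sin x$ gives $q_-+q_+\le2$. The tangent at the lower endpoint gives $Q\le q_-+\frac89q_-^{3/2}<2$, since $4\pi e_1=\frac89$. It follows that $q_+\le1.28$, because otherwise $q_-<0.72$ and then $q_+<1.27$.

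The maximum of $|Q'|$ occurs at an endpoint, so $|Q'|\le4(1.28)^{3/2}\delta$. Applying \eqref{airy} at the node nearer to the mean gives $\operatorname{Var}x\le\pi^2/20$. Therefore $\operatorname{Var}Q\le16.6\,\delta^2$.

We now use the Temple--Kato argument \cite{Kato}. Let $c_m$ be the coefficients of $\varphi$ in the orthonormal sine basis. Then
\[
\sum m^2c_m^2=\langle Q\rangle=:1+\nu,\qquad \sum m^4c_m^2=\langle Q^2\rangle,\qquad 0\le\nu<1.
\]
The inequality $\sum(m^2-1)(m^2-4)c_m^2\ge0$ reads $\nu(3-\nu)\le\operatorname{Var}Q$. This gives first $\nu<0.042$, and then $\nu\le5.7\,\delta^2$, which is the first claim. The part $\chi$ of $\varphi$ orthogonal to $\sin x$ has $\|\chi\|\le\sqrt{\nu/3}\le1.38\,\delta$. Hence
\[
|s|\le2\sqrt{\tfrac{\pi^2}{12}-\tfrac12}\,\|\chi\|+\tfrac\pi2\|\chi\|^2\le0.57\,\pi\delta,
\]
which is the second.

Return to the normalization of \eqref{J}, and put $S_j=(d_j^2+12s_j^2)/(\pi^2\ell_j)$. By \eqref{inner}, $K_jS_j\le1+9.8\,\delta_j^2$. With \eqref{Kb} this yields
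\begin{equation}
K_j+S_j\le2+18\,\delta_j^2\qquad(2\le j\le n-1). \label{innersum}
\end{equation}

\subsection*{The end cells}

For $j=1$ or $n$, use $y$, $u$ and $b$ as in \eqref{airy}, write $\ell=\ell_j$, and put $S_j=3b^2/(\pi^2\ell)$. With $J$ evaluated at the bounding node, the numbers
\[
A=K_j/J,\qquad B=JS_j
\]
are unchanged by rescaling $x$ or $\varphi$. To estimate them, take $Q(0)=\varphi_y(0)=1$. Then $A=2K_j/\pi$ and $B=3b^2/(2\pi\ell)$. In these units set $F=\max(0,Q_y(0))$ and $N=1+\pi F/2$. We shall prove
\begin{equation}
A\le1.1681\sqrt N,\qquad B\le\sqrt{1+\pi F},\qquad AB\le\tfrac34N^{2/3}. \label{end}
\end{equation}

As long as $Q$ increases with $y$, we have $Q\ge1$. Sturm comparison shows that this stretch has length at most $\pi$ and that $\varphi\le\sin y$ on it. Since $T_y=Q_y\varphi^2$, on the whole cell
\begin{equation}
Q\le1+\pi F,\qquad T\le N. \label{QT}
\end{equation}

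For the first bound, let $\alpha=|a_1|$ and
\[
\Phi(y)=\sqrt\alpha\,\frac{\mathrm{Ai}(y/\sqrt\alpha-\alpha)}{\mathrm{Ai}'(a_1)} .
\]
This solves $\Phi''=-Q_*\Phi$ with $Q_*=1-\alpha^{-3/2}y$, and has the same initial data as $\varphi$. The concave function $Q-Q_*$ vanishes at $0$, so it is first nonnegative and then nonpositive. The Wronskian $\varphi'\Phi-\varphi\Phi'$ has derivative $(Q_*-Q)\varphi\Phi$ and vanishes at $0$ and $\infty$. It is therefore nonpositive, and $\varphi\le\Phi$. The standard values $\alpha=2.338107\ldots$, $\mathrm{Ai}'(a_1)=0.701210\ldots$ and $\max\mathrm{Ai}=0.535656\ldots$ \cite{DLMF} give
\begin{equation}
M:=\max\varphi\le1.1681,\qquad\ell\le\int_0^\infty\Phi^2dy=\alpha^{3/2}. \label{M}
\end{equation}
Integrating $r_{uu}\ge-2N/r^2$ from the maximum of $r$ gives $\varphi'^2\le N(1-\varphi^2/M^2)$. Since $\varphi$ rises and falls once, $K_j=\int|\varphi'|\,|d\varphi|\le\frac\pi2M\sqrt N$. This is the first bound.

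For the second bound, \eqref{QT} and Sturm comparison give $\varphi\ge\kappa^{-1}\sin\kappa y$ on $(0,\pi/\kappa)$, where $\kappa^2=1+\pi F$. Thus $\ell\ge\pi/(2\kappa^3)$, and \eqref{airy} gives
\[
B\le\frac{2\alpha^2}{3\pi}\Big(\frac2\pi\Big)^{1/3}\kappa<\kappa.
\]

For the third bound, compare with the ground state of a unit box with mass $\ell$, for which $\tilde T$ is constant. Regard $y$ as a function of the box coordinate $z\in(0,1)$ at equal $u$. Averages are then taken with the density $2\sin^2\pi z$. Since $T$ is concave, starts at $1$ and is at most $N$, we have $T(u')\le NT(u)$ for $u<u'$. By (b), $y_z(z)\le N^{1/3}y_z(z')$ for $z<z'$. Define a convex function $Y$ by
\[
Y(0)=0,\qquad Y_z(z)=\inf_{z'\ge z}y_z(z').
\]
Then $N^{-1/3}y_z\le Y_z\le y_z$. So the number $L=2\langle Y\rangle$ lies between $2bN^{-1/3}$ and $2b$.

Put $\hat y=b+L(z-\frac12)$. We have
\[
y-\hat y=(Y-Lz)+\big(y-Y-\langle y-Y\rangle\big).
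\]
Both terms have mean zero and sign pattern $-,+$, since the first is convex and vanishes at $0$, and the second is nondecreasing. As $Q_y(\hat y)$ is nonincreasing in $z$, concavity of $Q$ gives
\[
K_j/\ell=\langle Q(y)\rangle\le\langle Q(\hat y)\rangle+\langle Q_y(\hat y)(y-\hat y)\rangle\le\langle Q(\hat y)\rangle .
\]
The law of $\hat y$ is that of the ground state of a box of length $L$ contained in the cell. Using this state as a trial function for the nonnegative operator $-\partial_y^2-Q$ gives $\langle Q(\hat y)\rangle\le\pi^2/L^2$. Hence $AB\le3b^2/L^2$, which completes \eqref{end}.

Return again to the normalization of \eqref{J}, where $K_j+S_j=JA+B/J$. If two positive numbers are at most $Z$ and their product is at most $c\le Z^2$, then their sum is at most $Z+c/Z$. When $F=0$ we use $|J-1|\le e_1$. When $F>0$, $\varepsilon$ has one sign on $[x_1,x_{n-1}]$ and $|\varepsilon|$ is smallest at the bounding node. In that case $J=1$, $F\le4e_{n-1}$, and the other end cell has $F=0$. We obtain the following bounds:
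\begin{equation}
\begin{array}{l|c|c|c|c}
\text{case}&\pi F\le&Z&c&K_j+S_j\le\\\hline
F=0&0&1.251&0.750&1.851\\
F>0,\ n\ge3&8/21&1.275&0.843&1.940\\
F>0,\ n=2&8/9&1.404&0.959&2.090
\end{array}\label{table}
\end{equation}

\subsection*{The upper bound}

We next show that
\begin{equation}
\sigma^2\le\sum_{j=1}^nS_j. \label{wirt}
\end{equation}
The function $\tau(u)=\int_0^u(\langle x\rangle-x)\,du$ is concave and vanishes at $0$ and $1$. Integration by parts gives $\sigma^2=\int\tau_u^2du=\int\tau\,dx$, so
\begin{equation}
\sigma^2=2\int\tau\,dx-\int\tau_u^2\,du. \label{dual}
\end{equation}
For $j\in\{1,n\}$, let $\tau_j$ be the value of $\tau$ at the node bounding $\Gamma_j$. Expanding $(\tau_u-\pi\tau\cot\pi u)^2\ge0$ gives Wirtinger's inequality in the form
\[
\int_{\ell_1}^{1-\ell_n}\tau_u^2\,du\ge\pi^2\int_{\ell_1}^{1-\ell_n}\tau^2du-\sum_{j\in\{1,n\}}\pi\tau_j^2\cot\pi\ell_j.
\]
Insert this in \eqref{dual}. By \eqref{proj}, an inner cell then contributes
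\[
\int_{\Gamma_j}(2\tau x_u-\pi^2\tau^2)\,du\le\frac1{\pi^2}\int_{\Gamma_j}(\Pi x_u)^2du=S_j .
\]

On an end cell, $\int\tau\,dx=\ell\operatorname{Var}y+b\tau_j$ and $\int\tau_u^2du=\ell\operatorname{Var}y+\tau_j^2/\ell$. With $z=\pi\ell\in(0,\pi)$, its contribution is
\[
\ell\operatorname{Var}y+2b\tau_j-\frac{1-z\cot z}{\ell}\,\tau_j^2
\le\ell b^2\Big(\frac15+\frac1{1-z\cot z}\Big)\le\frac{3\ell b^2}{z^2}=S_j.
\]
The first step uses \eqref{airy}. For the second, log-convexity of the Riemann zeta function gives $\zeta(2m+2)/\zeta(2m)\ge\pi^2/15$, and so
\[
1-z\cot z=2\sum_{m\ge1}\zeta(2m)(z/\pi)^{2m}\ge\frac{z^2/3}{1-z^2/15}.
\]
This proves \eqref{wirt}.

We now add \eqref{innersum} and \eqref{table}. By \eqref{eps}, $\sum\delta_j^2<0.0144$, and $\sum\delta_j^2<0.0072$ when $\varepsilon$ has one sign. Thus
\[
K+\sigma^2-2(n-2)\le
\begin{cases}
2(1.851)+0.26,&F=0\text{ at both ends},\\
1.851+1.940+0.13,&F>0\text{ at one end},\ n\ge3,\\
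1.851+2.090,&F>0\text{ at one end},\ n=2.
\end{cases}
\]
Each of these numbers is less than $3.98$. Therefore
\begin{equation}
\Delta x\,\Delta p\le\tfrac12(K+\sigma^2)\le n-\tfrac1{100}.
\end{equation}

\subsection*{A converse of Wirtinger's inequality}

Let $v$ be as in \eqref{tent}, and let $|\mu|$ be the total mass of $\mu$. Take $\Lambda=15$ in general, or $\Lambda=12$ if $v(u)=v(1-u)$. We claim that
\begin{equation}
\mathcal B(v):=\Lambda\int v\,Gv\,du-\int v^2du\ \ge\ \frac{|\mu|}{12}\int a(1-a)\,\mu(da). \label{rev}
\end{equation}
As in Bellman's converse of the Schwarz inequality \cite{Bell}, we evaluate the associated bilinear form on pairs of tents. For $a\le a'$ and $c=1-a'$, the kernels of the powers of $G$ are given by the resolvent expansion
\[
\sum_{m\ge0}z^{2m}G^{m+1}(a,a')=\frac{\sin za\,\sin zc}{z\sin z}.
\]
Comparing coefficients gives
\begin{equation}
G^2=\frac{ac}6(1-a^2-c^2),\qquad15G^3-G^2=\frac{ac}{24}\left[3(1-a^2-c^2)^2+4a^2c^2\right]. \label{ker}
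\end{equation}
Since $a+c\le1$, the number $1-a^2-c^2$ is at least each of $(1-a)(1-c)$, $2a(1-a)$ and $2c(1-c)$. Hence, for $\Lambda=15$,
\[
\mathcal B(t_a,t_{a'})\ge\frac{(1-a^2-c^2)^2}{8(1-a)(1-c)}\ge\frac14\max\{a(1-a),\,a'(1-a')\}.
\]

In the symmetric case, replace $t_a$ by $\bar t_a=\frac12(t_a+t_{1-a})$. For $a\le a'\le\frac12$ and $s=a'(1-a')$, the same expansion with $\Lambda=12$ gives
\[
\mathcal B(\bar t_a,\bar t_{a'})=\frac{\frac12s^2+a^2(\frac16-s)+\frac1{10}a^4}{2(1-a)s}\ge\frac s{12}\ge\frac{a(1-a)}{12},
\]
where we used $a\le2s$ and $s\le\frac14$. Integration against $\mu\otimes\mu$ proves \eqref{rev} in both cases. We also note that \eqref{ker} gives $G^2\le G/6$ pointwise, so $0\le Gv\le v/6$.

\subsection*{The lower bounds}

In what follows, all constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. We may assume that $n$ is large, since bounded $n$ is covered by increasing $C$. For inner cells put
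\[
j^*=\min(j,n+1-j),\qquad\omega_j=\int_{\Gamma_j}\frac{|Q''|}{Q^{3/2}}\,dx,\qquad
\beta_j=\omega_j+\delta_j^2,\qquad\Omega=\sum_jj^*\omega_j.
\]
We have $\delta_j=O(1/j^*)$ and
\[
d\varepsilon=-\frac{|Q''|}{4Q^{3/2}}\,dx-\frac{6\varepsilon^2}{w}\,d\theta.
\]
Thus $\sum\beta_j=O(1)$ by \eqref{eps}, and $\varepsilon$ varies by $O(\beta_j)$ on $\Gamma_j$. Insert this formula in \eqref{pru}, replace $\varepsilon$ by a constant on the cell, and use $\int_{\Gamma_j}\sin2\theta\,d\theta=0$. The result is
\begin{equation}
\log\frac{J(x_j)}{J(x_{j-1})}=O(\omega_j+\delta_j^3),\qquad K_j=J(x_j)\big(1+O(\beta_j)\big). \label{step}
\end{equation}

Now dilate so that $J=1$ at the middle node $x_{\lfloor n/2\rfloor}$, and set $\Theta=1+\sum_{j=2}^{n-1}|K_j-1|$. By \eqref{J} and \eqref{Kb}, $K_j-1=O(1/j^*)$. A second estimate follows by summing \eqref{step} outward from the middle. Each $\omega_i$ then enters $O(i^*)$ of the terms of $\Theta$, and the remaining error in the $j$-th term is $O(j^{*-2})$. Therefore
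\begin{equation}
\Theta=O(\log n),\qquad\Theta=O(1+\Omega),\qquad K\ge n-O(\Theta). \label{Theta}
\end{equation}

Take $v=\pi^2T/2$. It is concave in $u$, and symmetric if $V$ is even. On an inner cell, $d\log k=2\varepsilon\,d\theta/w$, so $k$ and $v=\pi Jk/w$ are constant up to a factor $1+O(\delta_j)$. By \eqref{pru}, \eqref{inner} and \eqref{kep},
\begin{equation}
v\asymp k,\qquad d_j\asymp v^{-1},\qquad\ell_j\asymp v^{-2},\qquad\int_{\Gamma_j}|v_{uu}|\,du\asymp v^3\omega_j. \label{sizes}
\end{equation}
In particular, $v$ differs from its chord in the variable $u$ by $O(v\omega_j)$.

For a function $f$ on the cell, let $\bar f$ be the mean of its endpoint values and $[f]$ its increment. The integral of its chord with respect to $x$ is exactly $d_j\bar f-s_j[f]$. Hence \eqref{Kj} gives $\pi^2K_j=d_j\bar v+O(\beta_j)$. Combine this with \eqref{inner}, and write $\gamma_j=|K_j-1|+\beta_j$. We find
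\begin{equation}
\int_{\Gamma_j}v^2du=\pi^2+O(\gamma_j),\qquad d_j=\ell_j\bar v\,\big(1+O(\gamma_j)\big),\qquad\sum_j\gamma_j=O(\Theta). \label{class}
\end{equation}
On each end cell, \eqref{QT} and \eqref{M} bound the scale-invariant quantity $J^{-3}\int T^2du$ by a constant. It follows that
\begin{equation}
\int_0^1v^2du=\pi^2n+O(\Theta). \label{v2}
\end{equation}

If $u\le\frac12$, concavity gives $v\le2v(u)$ on $[0,u]$, so $\int_0^uv^2\le4u\,v(u)^2$. The mirror statement holds for $u\ge\frac12$. By \eqref{sizes}, each inner cell contributes at least a positive constant to $\int v^2$. Hence
\begin{equation}
u(1-u)\,v(u)^2\gtrsim j^*\qquad\text{on }\Gamma_j,\quad j^*\ge3. \label{depth}
\end{equation}

We estimate $\sigma$ with the concave test function $g=Gv$. From $\int(\tau_u-g_u)^2du\ge0$ we get
\[
\sigma^2\ge2\int g\,dx-\int gv\,du.
\]
Let $j^*\ge3$. Since $|g_u|\le g/\min(u,1-u)$ and $g\le v/6$, \eqref{sizes} and \eqref{depth} give $[g]=O(v/j^*)$. Moreover, $g$ lies above its chord, by at most $O(\ell_j^2v)$. Consequently
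\begin{align*}
\int_{\Gamma_j}g\,dx&\ge d_j\bar g-s_j[g]=\ell_j\bar v\bar g+O(\gamma_j+j^{*-2}),\\
\int_{\Gamma_j}gv\,du&=\ell_j\bar v\bar g+O(\omega_j+j^{*-2}+\ell_j^2).
\end{align*}
On the four remaining cells, $\int g\,dx\ge0$ and $\int gv\,du=O(1)$. Summing gives $\sigma^2\ge\int v\,Gv\,du-O(\Theta)$. By \eqref{v2},
\begin{equation}
\Lambda\sigma^2\ge\pi^2n+\mathcal B(v)-O(\Theta). \label{sig}
\end{equation}

It remains to absorb $\Theta$. For $j^*\ge3$, we use \eqref{sizes} and then \eqref{depth} twice:
\[
j^*\omega_j\lesssim\int_{\Gamma_j}\frac{\mu(du)}{v(u)}\lesssim\int_{\Gamma_j}\sqrt{u(1-u)}\,\mu(du).
\]
Cauchy--Schwarz and \eqref{rev} now give $\Omega\lesssim1+\sqrt{\mathcal B(v)}$. Since $\Theta=O(\log n)$, the lower bounds for $K$ and $\Lambda\sigma^2$ in \eqref{Theta} and \eqref{sig} both exceed $n/2$ for large $n$. Multiplying them yields
\begin{equation}
\Lambda K\sigma^2\ge\pi^2n^2+n\Big[\tfrac12\mathcal B(v)-O\big(1+\sqrt{\mathcal B(v)}\big)\Big]\ge\pi^2n^2-O(n).
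\end{equation}
Finally, taking the square root gives $\Delta x\,\Delta p\ge\pi n/\sqrt\Lambda-C$. This completes the proof of \eqref{main} and \eqref{even}.

\section{A particle confined within a TD complex convex potential well}\label{sec4}

Let $m(t)>0$ and $f(t)$ be real continuous functions, and let $V$ be a real convex polynomial of degree at least two. Let $z=z_1+iz_2$ and $\xi=\xi_1+i\xi_2$ solve the classical equations in the potential $if(t)x$:
\begin{equation}
m\dot z=\xi,\qquad\dot\xi=-if. \label{cl}
\end{equation}
We keep the time-dependent (TD) mass and imaginary field of \cite{KHB}, and replace the wall by a well that follows this trajectory:
\begin{equation}
H(t)=\frac{p^2+V(x-z(t))}{2m(t)}+if(t)x. \label{H}
\end{equation}
This is a complex version of the moving wells with quadratic invariants of Lewis and Leach \cite{LL}. Using \eqref{cl}, one checks that
\begin{equation}
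I_{ph}(t)=(p-\xi)^2+V(x-z)
\end{equation}
satisfies $\partial_tI_{ph}=i[I_{ph},H]$.

The eigenfunctions $\varphi_n$ of $p^2+V$ are entire, and they decay faster than any exponential in each horizontal strip \cite{Sib}. Substitution shows that
\begin{equation}
\Psi_n(x,t)=\exp\Big[i\xi x-i\int_0^t\frac{E_n+\xi^2}{2m}\,dt'\Big]\varphi_n(x-z) \label{sol}
\end{equation}
is a square-integrable solution of $i\partial_t\Psi=H\Psi$.

Choose $\rho=c(t)\,e^{\xi_2x}e^{-z_2p}$ with $c(t)>0$. The last factor replaces $x$ by $x+iz_2$. Hence $\rho\Psi_n$ is a multiple of $e^{i\xi_1x}\varphi_n(x-z_1)$. The modulus of the multiplier does not depend on $n$, and we fix $c(t)$ so that it equals one. The solutions \eqref{sol} are then $\eta$-orthonormal at all times, and
\begin{equation}
X=x-iz_2,\qquad P=p-i\xi_2,\qquad I_{ph}=(P-\xi_1)^2+V(X-z_1).
\end{equation}
Thus $I_{ph}$ has the form \eqref{Iph}. Together with Heisenberg's inequality, the theorem gives
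\begin{equation}
\max\Big\{\frac12,\ \frac{\pi}{\sqrt{15}}\,n-C\Big\}\le\Delta X\,\Delta P<n
\end{equation}
for all $n$ and $t$, whatever the choice of $m$, $f$ and $V$. For an even well such as $V=x^2+\lambda x^4$ with $\lambda\ge0$, the lower slope improves to $\pi/\sqrt{12}$, uniformly in $\lambda$.

\section{Conclusion}\label{sec5}

For a pseudo-Hermitian system built on a convex well, the level number alone confines the uncertainty product between $\pi n/\sqrt{15}-C$ and $n$. The harmonic oscillator realizes the upper slope and the Airy states of \eqref{KHB} realize the lower one. For even convex wells, the result turns Bering's semiclassical double inequality into a theorem about exact eigenstates that is uniform in the potential. As an application, we obtained these bounds at all times for the complex wells \eqref{H}.

The slopes are optimal, but we make no such claim for the additive constants. In particular we have not evaluated $C$, so the lower bound is shown to improve on $1/2$ only beyond a fixed level, the same for all wells. Finding the extremal wells at each fixed $n$ remains open.

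\section*{Data Availability Statements}

No data were generated. The only numerical inputs are standard tabulated constants.

\begin{thebibliography}{99}
\bibitem{BB} C. M. Bender and S. Boettcher, Phys. Rev. Lett. \textbf{80}, 5243 (1998).
\bibitem{SGH} F. G. Scholtz, H. B. Geyer and F. J. W. Hahne, Ann. Phys. \textbf{213}, 74 (1992).
\bibitem{Most} A. Mostafazadeh, J. Math. Phys. \textbf{43}, 205 (2002).
\bibitem{LR} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. \textbf{10}, 1458 (1969).
\bibitem{KBM} B. Khantoul, A. Bounames and M. Maamache, \emph{On the invariant method for the time-dependent non-Hermitian Hamiltonians}, arXiv:1610.09273.
\bibitem{KM} W. Koussa and M. Maamache, \emph{Pseudo-invariant approach for a particle in a complex time-dependent linear potential}, arXiv:1909.09940.
\bibitem{KB} B. Khantoul and A. Bounames, \emph{Exact solutions for time-dependent complex symmetric potential well}, arXiv:2206.04593.
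\bibitem{SMM} N. Shukla, R. Modak and B. P. Mandal, \emph{Uncertainty relation for non-Hermitian systems}, arXiv:2206.02844.
\bibitem{Bag} F. Bagarello, \emph{Uncertainty relation for non-Hermitian operators}, arXiv:2308.15934.
\bibitem{Song} X.-F. Song, Y.-F. Ren, S. Liu, X.-H. Chen and Y. Turek, \emph{Stronger sum uncertainty relations for non-Hermitian operators}, arXiv:2407.20481.
\bibitem{APRR} Y. Alvarez, M. Portesi, R. Ramirez and M. Reboiro, \emph{Uncertainty inequalities in a non-Hermitian scenario}, arXiv:2512.24437.
\bibitem{RR} R. Ramirez and M. Reboiro, \emph{Metric congruence in finite-dimensional non-Hermitian quantum mechanics}, arXiv:2606.28868.
\bibitem{KHB} B. Khantoul, B. Hamil and A. Benchikha, \emph{Uncertainty relation for pseudo-Hermitian quantum systems}, arXiv:2508.00648.
\bibitem{Ber} K. Bering, \emph{Semiclassical double-inequality on Heisenberg uncertainty relation in 1D}, arXiv:1405.6478.
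\bibitem{Simon} B. Simon, J. Funct. Anal. \textbf{28}, 377 (1978).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \S9.9.
\bibitem{Kato} T. Kato, J. Phys. Soc. Japan \textbf{4}, 334 (1949).
\bibitem{Bell} R. Bellman, Duke Math. J. \textbf{23}, 429 (1956).
\bibitem{LL} H. R. Lewis and P. G. L. Leach, J. Math. Phys. \textbf{23}, 2371 (1982).
\bibitem{Sib} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, 1975).
\end{thebibliography}

\end{document}
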